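\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\by{\mathbf{y}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\begin{document}

\title[Navier--Stokes equations with Dirichlet white noise]{Navier--Stokes Equations with Dirichlet White Noise Boundary Conditions: Anomalous Renormalisation and Global Solutions}
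\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Navier--Stokes equations in a periodic half-plane when both components of the boundary velocity are white in time. The normal component is uniform in space and has intensity $\beta\ne0$. The tangential component is independent of it and smooth in space. Taken literally, the problem is ill posed however weak the noise is: solutions with noise mollified at scale $\eps$ can diverge inside the domain. We prove that if the tangential noise is multiplied by a constant times $\eps^{(1-\theta)/2}$, with an explicit $\theta=\theta(\beta)\in(1/2,1)$, then the solutions converge in law, globally in time, for every initial velocity of finite energy and with no smallness assumption. The limit does not depend on the mollifier. Its boundary layer is not Gaussian and blows up like the distance to the boundary to the power $-\theta$.
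\end{abstract}
\maketitle

{\bf MSC Classification 2020:} 60H15; 35Q30; 35R60; 60J65; 76D03.

\section{Introduction}

Our goal is to give a meaning to the Navier--Stokes equations with Dirichlet boundary data that are white in time, without restricting the size of the noise, of the initial velocity or of the time interval.

Let $\T=\R/2\pi\mathbb Z$ and $\cO=\T\times(0,+\infty)$, with points denoted by $(x,y)$. We consider the problem
\begin{equation}\label{1E1}
\left\{\begin{array}{rcll}
\partial_tu+u\cdot\nabla u+\nabla p&=&\Delta u&\text{on }(0,+\infty)\times\cO,\\[2pt]
\Div u&=&0&\text{on }(0,+\infty)\times\cO,\\[2pt]
u&=&\displaystyle\Big(\frac{\d\xi}{\d t},\,\beta\frac{\d B}{\d t}\Big)\quad&\text{on }(0,+\infty)\times\partial\cO.
\end{array}\right.
\end{equation}
Here $B$ is a real Brownian motion, $\beta\neq0$, and $\xi$ is an independent Wiener process in $C^\infty(\T)$. Thus the wall slides at random, and fluid is sucked and injected through it at a random uniform rate. In the simplest instance the boundary velocity is the derivative of a planar Brownian motion. A general viscosity $\nu$ is reduced to $1$ by a change of time, which replaces $\beta^2$ with $\beta^2/\nu$.

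For linear equations Dirichlet white noise is well understood. Da Prato and Zabczyk \cite{DZ} found that the solution of the heat equation does not take values in $L^2$, and Al\`os and Bonaccorsi \cite{AB} placed it in a weighted space. Brze\'zniak, Goldys, Peszat and Russo \cite{BGPR}, whose paper is our starting point, solved the heat and Poisson equations for distribution-valued boundary noises in any dimension, proved interior smoothness and estimated the blow-up at the boundary; see \cite{GP} for later developments. For noise that is white in time and smooth in space, the solution has size $y^{-1}$. This is exactly the scaling-critical size for the Navier--Stokes equations.

For the two-dimensional Navier--Stokes equations, white noise in a Neumann-type condition was treated in \cite{AL}. The best result we know for the Dirichlet condition is due to Agresti, Blessing and Luongo \cite{ABL}. It gives global well-posedness in a channel for a tangential fractional noise with Hurst index greater than $3/4$, the normal velocity being zero. White noise has index $1/2$.

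It turns out that in \eqref{1E1} the two components of the noise interact at every scale, so that the linear theory predicts neither the right boundary condition nor the right rate of blow-up. Put
\begin{equation}\label{1E2}
\alpha=\arccos\Big(-\frac{\beta^2}{2+\beta^2}\Big),\qquad \theta=\frac{\pi}{2\alpha}\in\Big(\frac12,1\Big),
\end{equation}
and mollify both noises in time at scale $\eps$. We prove the following.
\begin{itemize}
\item If the tangential noise is multiplied by $a_\eps=c\,\eps^{(1-\theta)/2}$, then the solutions, with the uniform vertical flow subtracted, converge in law on every time interval (Theorem \ref{7T2}). This holds for every $\beta\ne0$, every $\xi$ and every initial velocity of finite energy. Only the constant $c$ depends on the mollifier.
\item The limit has a non-Gaussian boundary layer, independent of $\xi$, whose variance is explicit and of order $y^{-2\theta}$ (Theorem \ref{7T1}).
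\item The factor $a_\eps$ is forced (Theorem \ref{8T1}). With a factor of smaller order the tangential noise disappears. With a factor of larger order, and in particular with the factor $1$, the solutions diverge inside $\cO$ already when $\xi$ is constant in space, and additive counterterms do not help.
\end{itemize}
Three limitations should be stated. The normal noise is uniform in space. The purely tangential case $\beta=0$ is not covered. Divergence is proved for shear flows, which suffices to exclude a general theory without renormalisation.

The mechanism is as follows. Seen from the fluid, the wall moves along a Brownian path. The heat equation in such a domain was studied by Krylov \cite{K1}. Its caloric measure is singular with respect to Lebesgue measure in time \cite{K2,BSh}, so a white noise cannot be integrated against it. We show that the square of its mollified density converges after renormalisation. The exponent comes from two particles above the same wall, which form a Brownian motion in a wedge of angle $\alpha$. This reduction was used for homogeneous boundary conditions in \cite{BHHJR,L}; see \cite{MM} for quenched exponents. Since $\theta<1$, the renormalised layer is subcritical for the Navier--Stokes equations, and this is why no smallness is needed.

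Renormalisation by a vanishing factor, with a new noise in the limit, appears in \cite{H,GHs}. There the power of $\eps$ is dictated by the regularity of the noise, whereas here it varies continuously with a coupling constant. Divergent counterterms in boundary conditions appear in \cite{GH}.

The paper is organised as follows. Section \ref{S2} introduces the regularised problem. Sections \ref{S3} and \ref{S4} are deterministic. There we prove an energy identity above a rough wall and show that the velocity depends continuously on the wall and on a scalar boundary layer. In Section \ref{S5} we find the asymptotics of the two-particle Green kernel, and in Section \ref{S6} we bound the layer near the boundary. Convergence is proved in Section \ref{S7} and the necessity of renormalisation in Section \ref{S8}.

\section{Boundary noise and the moving frame}\label{S2}

Let $B$ be a two-sided standard Brownian motion. Let $W_j$ be independent standard Brownian motions, independent of $B$ and equal to zero for $t\le0$. We take
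$$
\xi(t,x)=\sum_jg_j(x)W_j(t),\qquad \sum_j\|g_j\|_{H^l(\T)}^2<\infty\quad\text{for every }l,
$$
and write $Q(x,x')=\sum_jg_j(x)g_j(x')$. A \emph{mollifier} is a non-negative $\varrho\in C_c^\infty(0,1)$ with integral $1$. For $0<\eps\le1$ put $\varrho_\eps(t)=\eps^{-1}\varrho(t/\eps)$, $B_\eps=\varrho_\eps*B$ and $\xi_\eps=\varrho_\eps*\xi$. We fix $T<\infty$, a number $\vartheta\in(\theta,1)$, and a field $u_0$ in the $L^2(\cO)$-closure of the compactly supported solenoidal fields. The state space will be
$$
\cH=L^2\big(\cO,(y\wedge1)\,\d x\,\d y;\R^2\big).
$$

A \emph{wall} is a continuous real function $w$ of time. We write
$$
D_w=\{(t,x,\eta)\colon 0\le t\le T,\ x\in\T,\ \eta>w(t)\},\qquad y=\eta-w(t).
$$
Functions on $D_w$ are extended by zero below the wall, and $\partial_t$ is taken at fixed $\eta$. For such a function we put $\tilde f(t,x,y)=f(t,x,w(t)+y)$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\T\times\R)$. By $Y$ we denote an auxiliary Brownian motion with generator $\partial_\eta^2$, and by $\mathbf E$ the expectation in $Y$ alone.

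Let $u^\eps$ solve \eqref{1E1} with the boundary value $(a_\eps\dot\xi_\eps,\beta\dot B_\eps)$, where $a_\eps>0$ will be fixed in \eqref{5E6}. By incompressibility the horizontal mean of $u^\eps_2$ equals $\beta\dot B_\eps$ at every height. We subtract this uniform flow and move with it. Put
$$
w_\eps=-\beta B_\eps,\qquad U^\eps(t,x,\eta)=u^\eps(t,x,\eta-w_\eps(t))-(0,\beta\dot B_\eps(t)).
$$
With a new pressure, periodic in $x$, the regularised problem reads
\begin{equation}\label{2E1}
\left\{\begin{array}{l}
\partial_tU^\eps+U^\eps\cdot\nabla U^\eps+\nabla p=\Delta U^\eps,\quad \Div U^\eps=0\quad\text{on }D_{w_\eps},\\[2pt]
U^\eps=(a_\eps\dot\xi_\eps,0)\quad\text{on the wall},\qquad \tilde U^\eps(0)=u_0.
\end{array}\right.
\end{equation}
The wall and the boundary value are smooth. Hence, by the classical two-dimensional theory \cite{T}, there is a unique solution with $\tilde U^\eps\in C([0,T];L^2)\cap L^2(0,T;H^1)$. In the variable $y$ the only additional term is the skew-symmetric operator $\beta\dot B_\eps\partial_y$.

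The leading part of $U^\eps$ near the wall is $(Z^\eps,0)$, where $Z^\eps$ is the bounded solution of
\begin{equation}\label{2E2}
\partial_tZ^\eps=\partial_\eta^2Z^\eps\ \text{ on }D_{w_\eps},\qquad Z^\eps=a_\eps\dot\xi_\eps\ \text{ on the wall},\qquad Z^\eps(0)=0.
\end{equation}

\begin{example}\label{2Ex1}
If $\xi$ does not depend on $x$ and $u_0=0$, then $U^\eps=(Z^\eps,0)$ exactly.
\end{example}

\section{Weak solutions}\label{S3}

In this section the wall is deterministic and satisfies, for some $L$,
\begin{equation}\label{3E1}
|w(t)-w(s)|^2\le L\,|t-s|\log\frac1{|t-s|},\qquad 0<|t-s|\le\tfrac12 .
\end{equation}
By L\'evy's theorem almost every Brownian path has this property.

\begin{definition}
Let $\cE_w$ be the set of solenoidal fields $v\in L^2(0,T;H^1(\T\times\R))$ that vanish below the wall and are weakly continuous on $[0,T]$ with values in $L^2$. Given a matrix field $F\in L^2(D_w)$, we call $v\in\cE_w$ a \emph{weak solution} of $\partial_tv+\nabla p=\Div F$ if $\partial_tv-\Div F$ vanishes on all smooth solenoidal fields with compact support in the interior of $D_w$.
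\end{definition}

For scalar equations and $\frac12$-H\"older walls, uniqueness in the energy class goes back to \cite{BHL}. We have to deal in addition with the pressure and with the logarithm in \eqref{3E1}.

\begin{proposition}\label{3P1}
Every weak solution satisfies
\begin{equation}\label{3E2}
\tfrac12\|v(t)\|^2=\tfrac12\|v(0)\|^2-\int_0^t(F,\nabla v)\,\d s,\qquad 0\le t\le T.
\end{equation}
In particular $v\in C([0,T];L^2)$.
\end{proposition}

\begin{proof}
It is enough to treat a single Fourier mode $\e^{\i mx}$. Let $f\in L^2(0,T;H^{-1})$ be the Leray projection of $\Div F$ on $\T\times\R$, so that $(f,v)=-(F,\nabla v)$.

Suppose that $m\ne0$. In $D_w$ the distribution $\partial_tv-f$ has zero divergence and zero curl. It is therefore a combination of the fields $\nabla\e^{\i mx\pm|m|\eta}$ whose coefficients are distributions in time. The growing field is excluded by integrability in $\eta$. So $\partial_tv=f+\dot c\,\Psi$, where $\Psi=\nabla\e^{\i mx-|m|\eta}$. Testing against a fixed field supported above $\max w$ shows that $c$ is a continuous function. Moreover $(v(t),\Psi)=0$ for every $t$, because $\Psi$ is a gradient. If $m=0$, then $v_2=0$ and $\partial_tv=f$, and the terms containing $\Psi$ below are to be omitted.

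For small $r>0$ mollify $w$ in time, at a small multiple of the scale $r^2/\log(1/r)$. By \eqref{3E1} this gives $w^r$ with $|w^r-w|\le r$ and $|\dot w^r|\le Cr^{-1}\log(1/r)$. A suitable function of $(\eta-w^r)/r$ is then a smooth cut-off $\chi$, with values in $[0,1]$, such that
$$
\chi=0\ \text{ for }y\le r,\quad \chi=1\ \text{ for }y\ge4r,\quad |\partial_\eta\chi|\le\frac Cr,\quad|\partial_t\chi|\le\frac{C\log(1/r)}{r^2}.
$$
Put $\gamma=(\chi^2v,\Psi)/\|\chi\Psi\|^2$ and $v^r=v-\gamma\Psi$, so that $(\chi^2v^r,\Psi)=0$. Since $\partial_t(v-c\Psi)=f$ in $D_w$, we have $\gamma-c\in H^1(0,T)$. Hence $\chi v^r\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. The difference $\partial_tv^r-f$ is a multiple of $\Psi$, and consequently
\begin{equation}\label{3E3}
\frac12\frac{\d}{\d t}\|\chi v^r\|^2=\operatorname{Re}\,(f,\chi^2v^r)+\int\chi\,\partial_t\chi\,|v^r|^2 .
\end{equation}

From $(v,\Psi)=0$ we get $|\gamma|\le C\int_{\{y<4r\}}|v|$. By Hardy's inequality $\|v/y\|\le2\|\nabla v\|$, this gives $|\gamma|\le C\min(r^{1/2}\|v\|,r^{3/2}\|\nabla v\|)$. As $r\to0$ it follows that $\chi v^r(t)\to v(t)$ in $L^2$ for each $t$ and, using Hardy's inequality again, that $\chi^2v^r\to v$ in $L^2(0,T;H^1)$. For $r=4^{-j}$ the time integral of the last term of \eqref{3E3} is bounded by
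$$
Cj\,(\delta_j+r^2),\qquad \delta_j=\int_0^T\!\!\int_{\{r<y<4r\}}\frac{|v|^2}{y^2}.
$$
Since $\sum_j\delta_j<\infty$, we have $\liminf_j j\delta_j=0$. We integrate \eqref{3E3} and pass to the limit along a subsequence.
\end{proof}

We shall apply this to the equation
\begin{equation}\label{3E4}
\partial_tv+\nabla p=\Div\big(\nabla v-v\otimes v-A\otimes v-v\otimes A-R\big).
\end{equation}

\begin{proposition}\label{3P2}
Assume that $|A|\le Ny^{-\vartheta}$ and $\sup_t\|R(t)\|\le N$. Then \eqref{3E4} has at most one weak solution with a given $v(0)$. Its norm in $C([0,T];L^2)\cap L^2(0,T;H^1)$, and the $L^2$ norm of the matrix in \eqref{3E4}, are bounded in terms of $N$, $T$, $\vartheta$ and $\|v(0)\|$ only.
\end{proposition}

\begin{proof}
The inequalities of H\"older, Hardy and Ladyzhenskaya give
$$
\|A\otimes v\|\le CN\|v\|^{1-\vartheta}\|\nabla v\|^\vartheta,\qquad \|v\|_{L^4}^2\le C\|v\|\,\|v\|_{H^1}.
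$$
So the matrix in \eqref{3E4} is square integrable and \eqref{3E2} applies. As $(v\otimes v,\nabla v)=0$ and $\vartheta<1$, Young's inequality yields $\frac{\d}{\d t}\|v\|^2+\|\nabla v\|^2\le C(1+\|v\|^2)$. For two solutions it yields
$$
\frac{\d}{\d t}\|v-v'\|^2\le C\big(1+\|v\|_{L^4}^4+\|v'\|_{L^4}^4\big)\|v-v'\|^2 .
$$
Both claims follow from Gronwall's lemma.
\end{proof}

\section{Boundary layers and existence}\label{S4}

The limit of $U^\eps$ will have no boundary value. Its boundary condition will instead be encoded in a scalar solution of the heat equation. For $0\le s<1$ let $\cB_s$ be the class of continuous functions $f$ on $D_w$ that are smooth in $x$ and satisfy
\begin{equation}\label{4E1}
|\partial_x^lf|\le C_l\,(y\wedge1)^{-s}\e^{-y},\qquad l=0,1,2,\dots
\end{equation}

\begin{definition}\label{4D1}
A \emph{layer} is a pair $(w,Z)$ such that $w\in C^{1/3}[0,T]$, $Z\in\cB_\vartheta$, $\partial_tZ=\partial_\eta^2Z$ on $D_w$ and $Z(0)=0$. It is \emph{smooth} if $w$ is smooth and $Z$ is smooth up to the wall. Layers $(w_n,Z_n)$ \emph{converge} to $(w,Z)$ if $w_n\to w$ uniformly, $\tilde Z_n\to\tilde Z$ locally uniformly on $[0,T]\times\cO$, and $\|w_n\|_{C^{1/3}}$ and each of the constants $C_l$ for $Z_n$ are bounded in $n$.
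\end{definition}

Every layer is a limit of smooth layers: restrict $Z$ to $D_{w_n}$, where $w_n>w$ is a mollification of $w$ plus a small constant. For a smooth layer let $\Phi(w,Z)$ be the finite energy solution of the Navier--Stokes equations on $D_w$ with boundary value $(Z,0)$ and initial value $u_0$. Thus $U^\eps=\Phi(w_\eps,Z^\eps)$.

\begin{theorem}\label{4T1}
Let $(w,Z)$ be a layer whose wall satisfies \eqref{3E1}. There is a unique field $U=\Phi(w,Z)$ such that, whenever smooth layers $(w_n,Z_n)$ converge to $(w,Z)$, the fields $U_n=\Phi(w_n,Z_n)$ satisfy $\tilde U_n\to\tilde U$ in $C([0,T];\cH)$. It solves the Navier--Stokes equations inside $D_w$ in the sense of distributions, and
$$
U-(Z,0)\in\cB_0^2+\cE_w .
$$
\end{theorem}

\begin{proof}
In the spirit of \cite{DD,ABL} we subtract an approximate solution $A$ and treat the remainder by the energy method. Steps 1--3 apply to any layer with $\|w\|_{C^{1/3}}\le N$. The constants in them depend only on $N$, $T$, $\vartheta$ and the constants $C_l$ for $Z$.

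\smallskip\noindent
\emph{Step 1. The most singular part of the nonlinearity.} With integrals taken in the vertical variable, put
$$
V=-\int_0^y\partial_xZ,\qquad J=ZV-\int_y^\infty\partial_x(Z^2).
$$
Then $|\partial_x^lV|\le C_l'(y\wedge1)^{1-\vartheta}$, $J\in\cB_{2\vartheta-1}$ and $\partial_\eta J=\partial_x(Z^2)+\partial_\eta(ZV)$ on $D_w$. Using the heat semigroup on the whole line, define
$$
\zeta(t)=-\int_0^t\partial_\eta\e^{(t-s)\partial_\eta^2}J(s)\,\d s .
$$
Fix $q$ with $1<q<1/(2\vartheta-1)$. The functions $\partial_x^lJ(s)$ are bounded in $L^q(\d\eta)$. The norm of $\partial_\eta\e^{s\partial_\eta^2}\colon L^q\to L^\infty$ is $Cs^{-1/2-1/(2q)}$, which is integrable at $0$. Hence $\zeta$ is bounded and continuous, also across the wall. Treating the parts of $J$ on $\{y<1\}$ and $\{y\ge1\}$ separately, and using the Gaussian decay of the kernel, we see that the restriction of $\zeta$ to $D_w$ is in $\cB_0$.

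\smallskip\noindent
\emph{Step 2. The boundary condition.} A subscript $m$ denotes a Fourier coefficient in $x$. Let $\lambda_m=(2(N+2)(1+|m|))^3$. For fixed $t$ and $0\le s\le t$ put
$$
S_s=\max_{0\le r\le s}\big(w(t-r)-w(t)-Y_r\big),\quad \tau_y=\inf\{s\colon S_s\ge y\},\quad\Lambda(t,s)=\mathbf ES_s .
$$
Given $b_m\in C[0,T]$, the Feynman--Kac formula
\begin{equation}\label{4E2}
\tilde\psi_m(t,y)=\mathbf E\big[\e^{-\lambda_m\tau_y}b_m(t-\tau_y);\ \tau_y\le t\big]
\end{equation}
defines a solution of $(\partial_t-\partial_\eta^2+\lambda_m)\psi_m=0$ on $D_w$ with $\psi_m(0)=0$ and $|\psi_m|\le C\|b_m\|_\infty\e^{-y}$. If the wall is smooth, its boundary value is $b_m$. The substitution $y=S_s$ gives
$$
\cM_mb_m(t):=\int_0^\infty\tilde\psi_m(t,y)\,\d y=\int_0^t\e^{-\lambda_ms}b_m(t-s)\,\Lambda(t,\d s).
$$
The function $\Lambda$ is continuous, non-decreasing in $s$, and at most $Ns^{1/3}+2s^{1/2}$. So $\cM_m$ acts on $C[0,T]$ with norm at most $(N+2)\lambda_m^{-1/3}$, and $|m|\cM_m$ has norm at most $1/2$. We can therefore define $b_m$ by
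\begin{equation}\label{4E3}
b_m=|m|\Big(\cM_mb_m+\int_0^\infty(Z_m+\zeta_m)\,\d y\Big)-\zeta_m\big|_{y=0}.
\end{equation}
Then $b_m(0)=0$, and $\|b_m\|_\infty$ decays faster than any power of $|m|$. Thus both $\psi=\sum_m\psi_m\e^{\i mx}$ and $(\partial_t-\partial_\eta^2)\psi$ belong to $\cB_0$. Let $K=Z+\zeta+\psi$, $M=\int_0^\infty K\,\d y$, and
\begin{equation}\label{4E4}
A=\Big(K,\ \partial_x\int_y^\infty K\Big)-\big(|\partial_x|,\,\partial_x\big)\e^{-y|\partial_x|}M .
\end{equation}
This field is solenoidal, and $A-(Z,0)\in\cB_0^2$. Its second component vanishes on the wall. Hence $A_2-V=-\int_0^y\partial_x(A_1-Z)$ is $O(y\wedge1)$, together with its $x$-derivatives. For a smooth layer, \eqref{4E3} says that $A_1=Z$ on the wall.

\smallskip\noindent
\emph{Step 3. The error.} At each time the last term of \eqref{4E4} is the gradient of a periodic harmonic function. Also $(\partial_t-\Delta)K=f-\partial_\eta J$ with $f\in\cB_\vartheta$. Up to a gradient, the components of $(\partial_t-\Delta)A+\Div(A\otimes A)$ are therefore
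\begin{gather*}
\big[f+\partial_x(A_1^2-Z^2)\big]+\partial_\eta\big[Z(A_2-V)+(A_1-Z)A_2\big],\\
\Big[\partial_x\Big(J+\int_y^\infty f+A_1A_2\Big)\Big]+\partial_\eta\big[A_2^2\big].
\end{gather*}
In each line the first bracket is in $\cB_\vartheta$ and the second is in $\cB_0$. Every $g\in\cB_\vartheta$ is the vertical derivative of $-\int_y^\infty g\in\cB_0$. We conclude that, up to a gradient,
\begin{equation}\label{4E5}
(\partial_t-\Delta)A+\Div(A\otimes A)=\Div R,\qquad\text{with entries of $R$ in }\cB_0.
\end{equation}

\smallskip\noindent
\emph{Step 4. Smooth layers.} We claim that $\tilde A\in L^2(0,T;H^1(\cO))$ if the layer is smooth; no uniform bound is needed here. In this case $J\in\cB_0$. So $\partial_\eta\zeta\in L^2$, and $\zeta$ is H\"older continuous, with exponent $1/3$ in $t$ and $2/3$ in $\eta$, and with exponential decay. Interior estimates give $|\partial_t\psi_m|\le C\lambda_m\|b_m\|_\infty(y\wedge1)^{-2}\e^{-y}$. Together with the bound on $|\psi_m|$, this shows that $\cM_mb_m$ is $\frac12$-H\"older. By \eqref{4E3}, $b_m\in C^{1/3}$, with norms decaying faster than any power of $|m|$. The H\"older estimate up to a smooth wall and the interior gradient estimate now give $|\partial_\eta\psi|\le C(y\wedge1)^{-1/3}\e^{-y}$. This proves the claim.

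Since $A(0)=0$ and $A=(Z,0)$ on the wall, $v=\Phi(w,Z)-A$ belongs to $\cE_w$. By \eqref{4E5} it solves \eqref{3E4}, with $\tilde v(0)=u_0$.

\smallskip\noindent
\emph{Step 5. Convergence of the approximate solutions.} Let smooth layers $(w_n,Z_n)$ converge to $(w,Z)$, and use one $N$ for all of them. By \eqref{4E1} and interpolation, the $x$-derivatives of $\tilde Z_n$ converge locally uniformly too. Then $J_n\to J$ in $L^q(\d\eta)$, uniformly in $(t,x)$, and so $\zeta_n\to\zeta$ uniformly.

Next, $|\Lambda_n-\Lambda|\le2\|w_n-w\|_\infty$. Integration by parts shows that $\cM_{m,n}b\to\cM_mb$ uniformly for $b\in C^1$, and by density for every continuous $b$. Hence the fixed points in \eqref{4E3} converge uniformly. For each path of $Y$, the random variable in \eqref{4E2} converges for all but countably many $y$, because $\tau_y$ is monotone in $y$. Thus $\tilde\psi_{m,n}(t)\to\tilde\psi_m(t)$ in $L^1(\d y)$. By interior estimates the convergence is locally uniform in $(t,y)$.

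It follows that $\tilde A_n\to\tilde A$ and $\tilde R_n\to\tilde R$ locally uniformly, with uniform bounds in $\cB_\vartheta$ and $\cB_0$. Since $y^{1-2\vartheta}$ is integrable at $0$, we get $\tilde A_n\to\tilde A$ in $C([0,T];\cH)$.

\smallskip\noindent
\emph{Step 6. Convergence of the remainders.} The bounds of Proposition \ref{3P2} hold for $v_n=U_n-A_n$, uniformly in $n$. Let $\Pi_a$ be the orthogonal projection of $L^2(\T\times\R;\R^2)$ onto the solenoidal fields vanishing for $\eta<a$. It is strongly continuous in $a$, being a conjugate of $\Pi_0$ by a translation. For $\phi\in L^2$ we have $(v_n(t),\phi)=(v_n(t),\Pi_{w_n(t)}\phi)$. For $t$ near a given $t_0$ and $n$ large, $\Pi_{w_n(t)}\phi$ is as close as we wish to one smooth solenoidal field with compact support in $\{\eta>w(t_0)\}$. Testing \eqref{3E4} with that field shows that the functions $(v_n(\cdot),\phi)$ are equicontinuous.

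Along a subsequence, $v_n$ therefore converges to some $v\in\cE_w$ weakly in $L^2$, uniformly in time. By the $H^1$ bound it also converges weakly in $L^2(0,T;H^1)$ and strongly in $L^2(0,T;L^2_{\rm loc})$. Hardy's inequality bounds the $L^2$ norm of $A_n\otimes v_n$ within distance $r$ of the wall by $Cr^{1-\vartheta}\|\nabla v_n\|$, and $A_n$ is uniformly small for large $y$. Hence $A_n\otimes v_n\to A\otimes v$ strongly in $L^2$. The same is true of $R_n\to R$. So $v$ solves \eqref{3E4} with $\tilde v(0)=u_0$, and by uniqueness the whole sequence converges.

Let $t_n\to t$. By \eqref{3E2} for $v_n$ and $v$, and the strong convergences just obtained,
$$
\tfrac12\|v_n(t_n)\|^2+\int_0^{t_n}\|\nabla v_n\|^2\d s\longrightarrow\tfrac12\|v(t)\|^2+\int_0^t\|\nabla v\|^2\d s .
$$
Both terms are weakly lower semicontinuous, so each converges. Hence $v_n\to v$ in $C([0,T];L^2)$, and $U=A+v$ has the required properties. Interlacing two sequences of smooth layers shows that $U$ does not depend on the sequence.
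\end{proof}

The map $\Phi$ is measurable, because it is a pointwise limit along the smooth layers described after Definition \ref{4D1}.

\section{Green kernels}\label{S5}

For a wall $w$ and $s<t$ define $P^w_{s,t}$ on $L^1(\R)$ by
\begin{equation}\label{5E1}
\int\phi\,P^w_{s,t}f\,\d\eta=\int f(\eta)\,\mathbf E\big[\phi(\eta+Y_{t-s});\ \eta+Y_{r-s}>w(r)\text{ for }s\le r\le t\big]\d\eta .
\end{equation}
This is the evolution of the heat equation with zero boundary values. It is a positive contraction, and $\|P^w_{s,t}f\|_\infty\le(t-s)^{-1/2}\|f\|_{L^1}$.

From now on $w=-\beta B$. For $s\in\R$ let $k^\eps_s(t,\eta)\ge0$ be the bounded solution of the heat equation above $w_\eps$ that vanishes for $t\le s$ and has boundary value $a_\eps\varrho_\eps(t-s)$. Then
\begin{equation}\label{5E2}
Z^\eps(t,x,\eta)=\int_0^tk_s^\eps(t,\eta)\,\xi(\d s,x),\qquad k_s^\eps(t)=P^{w_\eps}_{r,t}k_s^\eps(r)\quad\text{if }s+\eps\le r<t.
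\end{equation}
The function $k^\eps_s(t,w(t)+\cdot)$ depends only on the increments of $B$ on $[s-\eps,t]$.

The heights of two independent copies of $Y$ above $w$ form a planar Brownian motion $X$ with covariance matrix
$$
\Sigma=\begin{pmatrix}2+\beta^2&\beta^2\\ \beta^2&2+\beta^2\end{pmatrix}.
$$
The map $\Sigma^{-1/2}$ takes the quadrant $\cC=(0,\infty)^2$ to a wedge of angle $\alpha$, and the vector $\one=(1,1)$ to its bisector. For $\by\in\cC$ let $r>0$ and $\omega\in(0,\alpha)$ be the polar coordinates of $\Sigma^{-1/2}\by$ in that wedge. Put
$$
h(\by)=r^{2\theta}\sin(2\theta\omega),\qquad q_t(\by)=t^{-1-2\theta}h(\by)\,\e^{-r^2/2t},
$$
and extend both functions by zero. Then $\|q_t\|_{L^1}=Ct^{-\theta}$ and $|\nabla h|\le C|\by|^{2\theta-1}$. The function $h$ is non-decreasing in the direction $\one$. If $\tau$ is the exit time of $X$ from $\cC$, then $h(X_{t\wedge\tau})$ is a martingale.

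\begin{lemma}\label{5L1}
Let $G_t$ be the transition density of $X$ killed at $\tau$. There is $c_0>0$ such that for all $\by\in\cC$ and $t>0$
$$
\P_\by(\tau>t)\le C\Big(\frac{|\by|}{\sqrt t}\Big)^{2\theta},\qquad \big\|G_t(\by,\cdot)-c_0h(\by)q_t\big\|_{L^1}\le C\Big(\frac{|\by|}{\sqrt t}\Big)^{2\theta+1}.
$$
\end{lemma}

\begin{proof}
By scaling take $t=1$. Both bounds are trivial for $r\ge1$. The classical formula for a wedge, see \cite{BS}, is
$$
G_1(\by,\by')=\frac{2\,\e^{-(r^2+r'^2)/2}}{\alpha\sqrt{\det\Sigma}}\sum_{n\ge1}I_{2n\theta}(rr')\sin(2n\theta\omega)\sin(2n\theta\omega'),
$$
where $I_\nu(z)=(z/2)^\nu\Gamma(\nu+1)^{-1}(1+O(z^2\e^z))$ uniformly in $\nu\ge0$. For $r\le1$ the first term equals $c_0h(\by)q_1$ up to $O(r^{2\theta+2})$ in $L^1$. The other terms sum to $O(r^{4\theta})$ in $L^1$, and $4\theta>2\theta+1$.
\end{proof}

Let $k$ denote the kernel $k^1_0$ with $a_1$ replaced by $1$, and put
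$$
f_t(\by)=\E\big[k(t,w(t)+y_1)\,k(t,w(t)+y_2)\big],\qquad\by\in\R^2 .
$$
The next result shows that mollification changes the asymptotics of Lemma \ref{5L1} only by a constant. The way $h$ is used is borrowed from the theory of random walks in cones \cite{DW}.

\begin{theorem}\label{5T1}
There is $c_1=c_1(\beta,\varrho)\in(0,\infty)$ such that $\|f_t-c_1q_t\|_{L^1}\le Ct^{-\theta-1/8}$ for $t\ge1$.
\end{theorem}

\begin{proof}
For $t\le1$ the maximum principle gives
\begin{equation}\label{5E3}
0\le k(t,\eta)\le\|\varrho\|_\infty\exp\Big(-\tfrac14\big(\eta-\max_{[0,1]}w_1\big)_+^2\Big).
\end{equation}
After time $1$ the mass of $k$ does not increase. Hence $\sup_t\|k(t)\|_{L^1}$ has all moments, and we may assume that $t$ is large.

Sample $B$, then place two particles at time $1$ according to the measure with density $k(1)\otimes k(1)$, and let them move as independent copies of $Y$. Call the resulting finite measure $\Q$, and write $\Q[\,\cdot\,]$ for integrals. Let $X_t$, $t\ge1$, be the pair of heights above $w(t)$. It is a Brownian motion with covariance $\Sigma$ in the joint filtration, and $\Q[|X_t|^n]\le C_nt^{n/2}$ by \eqref{5E3}. Let $\cA_t$ be the event that both particles stay above $w_1$ during $[1,t]$. It is determined at time $t$. By \eqref{5E1} and \eqref{5E2}, $f_t$ is the density of $X_t$ on $\cA_t$.

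The process $w_1-w$ is stationary, continuous and Gaussian. So the event $\{\sup_{[1,t]}|w_1-w|\ge\ell\}$ has $\Q$-measure at most $Ct\,\e^{-c\ell^2}$. Outside this event, for $1\le S\le t$,
\begin{equation}\label{5E4}
\cA^-\subset\cA_t\subset\cA^+,\qquad\cA^\pm=\cA_S\cap\{X_s\pm\ell\one\in\cC\text{ for }S\le s\le t\}.
\end{equation}
Let $\kappa=1/20$. Taking $S=1$ and $\ell=t^\kappa$ we obtain from Lemma \ref{5L1}
\begin{equation}\label{5E5}
\Q(\cA_t)\le Ct^{-\theta+2\kappa}.
\end{equation}

Now let $S$ be large, $\ell=S^\kappa$ and $S\le t\le S^2$. The exceptional event above and the event $\{|X_S|>S^{1/2+\kappa}\}$ contribute less than any power of $1/S$ to the integrals that follow. Put
$$
H(t)=\Q[h(X_t);\cA_t],\qquad H^\pm=\Q[h(X_S\pm\ell\one);\cA_S].
$$
By the martingale property, $H^\pm=\Q[h(X_t\pm\ell\one);\cA^\pm]$. So \eqref{5E4} and the monotonicity of $h$ give $H^--CS^{-1}\le H(t)\le H^++CS^{-1}$. By \eqref{5E5} and the bound on $\nabla h$,
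$$
H^+-H^-\le CS^{\kappa}\,S^{(2\theta-1)(1/2+\kappa)}\,S^{-\theta+2\kappa}\le CS^{-1/4}.
$$
Thus $H$ oscillates by at most $CS^{-1/4}$ on $[S,S^2]$. It therefore has a finite limit $H_\infty$, and $|H^\pm-H_\infty|\le CS^{-1/4}$.

Take $t=S^2$. The density of $X_t$ on $\cA^\pm$ is $\Q[G_{t-S}(X_S\pm\ell\one,\cdot\pm\ell\one);\cA_S]$. By Lemma \ref{5L1} and \eqref{5E5}, its $L^1$ distance from $c_0H^\pm q_{t-S}(\cdot\pm\ell\one)$ is at most
$$
CS^{-\theta+2\kappa}S^{(\kappa-1/2)(2\theta+1)}\le CS^{-2\theta-1/4}.
$$
Moreover $\|q_{t-S}(\cdot\pm\ell\one)-q_t\|_{L^1}\le Ct^{-\theta}S^{\kappa-1}$. In view of \eqref{5E4}, the stated estimate holds with $c_1=c_0H_\infty$.

It remains to prove that $c_1>0$. We use \eqref{5E4} with $S=\ell=(\log t)^{2/3}$. With probability at least $\e^{-C\ell}$ we have $|w|\le1$ on $[-1,\ell]$, and then $|w_1|\le1$ on $[0,\ell]$. On this event $k(1,\cdot)\ge c$ on $[2,3]$. Indeed, a backward path may stay above $1$ until it enters a fixed time interval on which $\varrho$ is bounded below, and then fall below $-1$ within that interval. Next, with probability at least $\e^{-C\ell}$ two particles started in $[2,3]$ stay above $1$ and exceed $\ell+2$ at time $\ell$. After that, $X-\ell\one$ stays in $\cC$ up to time $t$ with probability at least $\P_\one(\tau>t)\ge ct^{-\theta}$. The exceptional event has measure $O(t^{-2})$. Hence
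$$
\|f_t\|_{L^1}=\Q(\cA_t)\ge c\,\e^{-C\ell}t^{-\theta}-O(t^{-2}).
$$
This is not $O(t^{-\theta-1/8})$, so $c_1\ne0$.
\end{proof}

We now fix the renormalisation constant:
\begin{equation}\label{5E6}
a_\eps=c_1^{-1/2}\,\eps^{(1-\theta)/2}.
\end{equation}
Write $\mu_s(t)=\|k_s^\eps(t)\|_{L^1}^2$, which is non-increasing for $t\ge s+\eps$, and
$$
f^\eps_{t-s}(\by)=\E\big[k^\eps_s(t,w(t)+y_1)\,k^\eps_s(t,w(t)+y_2)\big].
$$
Brownian scaling gives $f^\eps_u(\by)=c_1^{-1}\eps^{-1-\theta}f_{u/\eps}(\by/\sqrt\eps)$, while $q_u(\by)=\eps^{-1-\theta}q_{u/\eps}(\by/\sqrt\eps)$. So Theorem \ref{5T1} and \eqref{5E3} have the following consequence.

\begin{corollary}\label{5C1}
With constants independent of $\eps$, for all $u>0$, $s\in\R$ and $n\ge1$,
\begin{gather*}
\|f^\eps_u-q_u\|_{L^1}\le Cu^{-\theta}(\eps/u)^{1/8},\qquad\E\mu_s(s+u)\le Cu^{-\theta},\\
\big\|\sup\nolimits_t\mu_s(t)\big\|_{L^n(\Omega)}\le C_n\eps^{-\theta}.
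\end{gather*}
\end{corollary}

\section{Regularity of the layer at the boundary}\label{S6}

All constants in this section are independent of $\eps$. Because $\theta<1$, the two-particle estimate controls all moments, by an argument of the kind used for Kac's moment formula.

\begin{lemma}\label{6L1}
For $u\ge\eps$ let
$$
I=\int_{t-u}^t\mu_s(t)\,\d s,\qquad I^*=\sup_{t-u\le s'\le t}\int_{s'-2\eps}^{s'}\mu_s(t)\,\d s .
$$
Then $\|I\|_{L^n(\Omega)}\le C_nu^{1-\theta}$ and $\|I^*\|_{L^n(\Omega)}\le C_n(\eps u)^{(1-\theta)/2}$ for every $n$.
\end{lemma}

\begin{proof}
We may assume that $n$ is an integer and $n\ge2/(1-\theta)$. The variable $I^*$ is at most twice the largest of $O(u/\eps)$ integrals over intervals of length $2\eps$. By Corollary \ref{5C1} its norm is at most $C_n\eps^{1-\theta}(u/\eps)^{1/n}$, which gives the second bound.

With $I_{s'}=\int_{s'}^t\mu_s(t)\,\d s$ we have
$$
I^n=n(n-1)\iint_{t-u<s<s'<t}\mu_s(t)\,\mu_{s'}(t)\,I_{s'}^{n-2}\,\d s\,\d s' .
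$$
If $s\le s'-2\eps$, then $\mu_s(t)\le\mu_s(s'-\eps)$. The latter variable is independent of $\mu_{s'}(t)I_{s'}^{n-2}$, and the integral of its mean over $s$ is at most $Cu^{1-\theta}$. The integral of $\mu_s(t)$ over the remaining $s$ is at most $I^*$. Therefore $\E I^n\le n\,\E[(Cu^{1-\theta}+I^*)I^{n-1}]$. Since $\E I^n<\infty$, H\"older's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{6P1}
For $t\le T$, $y>0$ and $n\ge1$,
$$
\Big\|\int_0^tk_s^\eps(t,w_\eps(t)+y)^2\,\d s\Big\|_{L^n(\Omega)}\le C_n\,y^{-2\theta}\e^{-c_ny^2}.
$$
\end{proposition}

\begin{proof}
Let $u=2^j\eps$. The $j$-th block consists of those $s$ with $t-s\in[u,2u]$ if $j\ge1$, and with $t-s\in[0,2u]$ if $j=0$. For $j\ge1$, \eqref{5E2} gives $\|k^\eps_s(t)\|_\infty^2\le2u^{-1}\mu_s(t-u/2)$. For $j=0$ we have $\|k^\eps_s(t)\|_\infty^2\le Ca_\eps^2\eps^{-2}$. By Lemma \ref{6L1}, in both cases the integral of $\|k_s^\eps(t)\|_\infty^2$ over the block has $L^{2n}(\Omega)$ norm at most $C_nu^{-\theta}$.

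Let $\bar w=\max_{[t-2u,t]}w_\eps$. Above this level
$$
k^\eps_s(t,\bar w+z)=\int_s^t\frac{z\,\e^{-z^2/4(t-r)}}{\sqrt{4\pi(t-r)^3}}\,k^\eps_s(r,\bar w+)\,\d r,\qquad z>0 .
$$
For $z\ge\sqrt u$ and $t-r\le2u$ the kernel is at most $C\e^{-z^2/10u}$ times its value at $z=\sqrt u$. Hence
$$
k^\eps_s(t,\eta)\le C\|k^\eps_s(t)\|_\infty\,\e^{-(\eta-\bar w)_+^2/10u}.
$$
The variable $(\bar w-w_\eps(t))/\sqrt u$ has Gaussian tails, uniformly in $u\ge\eps$. By the Cauchy--Schwarz inequality the block contributes at most $C_nu^{-\theta}\e^{-c_ny^2/u}$. We sum over those $j$ with $u\le T\vee1$.
\end{proof}

\begin{corollary}\label{6C1}
For every $l$ the random variables
$$
N^\eps_l=\|w_\eps\|_{C^{1/3}[-1,T]}+\sup_{t\le T,\ y>0}(y\wedge1)^\vartheta\e^y\,\|\tilde Z^\eps(t,\cdot,y)\|_{H^l(\T)}
$$
are tight. The fields $\tilde Z^\eps$ are tight for locally uniform convergence on $[0,T]\times\cO$.
\end{corollary}

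\begin{proof}
The first term is at most $N=\|w\|_{C^{1/3}[-2,T]}$. Given $B$, the field $Z^\eps$ is Gaussian. So by \eqref{5E2} and Proposition \ref{6P1} the variable
$$
L_n^\eps=\int_0^T\!\!\int_0^\infty\big((y\wedge1)^\theta\e^y\|\tilde Z^\eps(t,\cdot,y)\|_{H^l}\big)^n\d y\,\d t
$$
has bounded mean. Extend $Z^\eps$ by zero to negative times. Consider a point at height $y$ above the wall, and the backward parabolic cylinder of radius $r=c(N)(y\wedge1)^{3/2}$ at that point. If $c(N)$ is small, all heights in the cylinder differ from $y$ by at most $(y\wedge1)/2$. The mean value inequality for the heat equation gives
$$
(y\wedge1)^\theta\e^y\|\tilde Z^\eps(t,\cdot,y)\|_{H^l}\le C(r^{-3}L^\eps_n)^{1/n}.
$$
Choosing $n$ with $9/(2n)\le\vartheta-\theta$ proves the first claim. The second follows from interior derivative estimates and the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Convergence of solutions}\label{S7}

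For a bounded Borel function $\phi$ on $\R$ write $\langle k^\eps_s(t),\phi\rangle=\int k^\eps_s(t,w(t)+y)\phi(y)\,\d y$. We first show that the conditional covariance of $Z^\eps$ given $B$ converges.

\begin{proposition}\label{7P1}
Let $0<t_1\le t_2\le T$ and $|\phi_1|,|\phi_2|\le1$. Then
$$
\Gamma^\eps=\int_0^{t_1}\gamma_s^\eps\,\d s,\qquad\gamma_s^\eps=\langle k^\eps_s(t_1),\phi_1\rangle\langle k^\eps_s(t_2),\phi_2\rangle,
$$
converges in $L^2(\Omega)$ as $\eps\to0$. The limit does not depend on the mollifier.
\end{proposition}

\begin{proof}
Let $\eps$ be small and $\eps'\in[\eps/2,\eps]$. We allow a different mollifier, with its own constant $c_1$, at the scale $\eps'$. It suffices to prove $\E(\Gamma^\eps-\Gamma^{\eps'})^2\le C\eps^c$ for some $c>0$, since such a bound can be summed over dyadic scales.

By Corollary \ref{5C1}, the times $s>t_1-\eps$ contribute $O(\eps^{1-\theta})$ in $L^2(\Omega)$. For the other $s$ we have $|\gamma^\eps_s|\le\mu_s(t_1)$. Thus $\delta_s=\gamma_s^\eps-\gamma_s^{\eps'}$ satisfies $\int\E|\delta_s|\,\d s\le C$. We must bound the integral of $\E[\delta_s\delta_{s'}]$ over $0<s<s'<t_1-\eps$. Put $r=s'-\eps$ and $u=r-s$. The variable $\delta_{s'}$ is measurable with respect to the $\sigma$-field $\mathcal G_r$ generated by the increments of $B$ after time $r$.

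The pairs with $u\le\eps$ contribute $O(\eps^{(1-\theta)/2})$, by the two bounds of Lemma \ref{6L1} and the Cauchy--Schwarz inequality. For $u>\eps$ we have $|\gamma_s^\eps|\le\mu_s(r)$, and $\mu_s(r)$ is independent of $\mathcal G_r$. Hence $\E|\delta_s\delta_{s'}|\le Cu^{-\theta}\E|\delta_{s'}|$. So the pairs with $\eps<u\le\sqrt\eps$ also contribute $O(\eps^{(1-\theta)/2})$.

Let $u>\sqrt\eps$. By \eqref{5E1} and \eqref{5E2}, $\langle k^\eps_s(t_i),\phi_i\rangle=\langle k^\eps_s(r),\varphi^\eps_i\rangle$, where
$$
\varphi^\eps_i(y)=\mathbf E\Big[\phi_i\big(y+w(r)+Y_{t_i-r}-w(t_i)\big);\ y>\max_{r\le t\le t_i}\big(w_\eps(t)-w(r)-Y_{t-r}\big)\Big].
$$
Define $\varphi_i$ in the same way with $w$ in place of $w_\eps$. It is $\mathcal G_r$-measurable, bounded by $1$, and the same for $\eps$ and $\eps'$. The two thresholds for $y$ differ by at most $d_\eps=\sup_{[0,T]}|w_\eps-w|$. Therefore $\|\varphi_i^\eps-\varphi_i\|_{L^1}\le d_\eps$. For $\hat\gamma^\eps_s=\langle k^\eps_s(r),\varphi_1\rangle\langle k^\eps_s(r),\varphi_2\rangle$ we obtain
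$$
|\gamma^\eps_s-\hat\gamma^\eps_s|\le2d_\eps\|k^\eps_s(r)\|_\infty\|k^\eps_s(r)\|_{L^1}\le Cd_\eps u^{-1/2}\mu_s(s+u/2).
$$
The event $\{d_\eps>\eps^{1/3}\}$ has probability smaller than any power of $\eps$. On it we use the last bound of Corollary \ref{5C1}. Off it we use the independence of $\mu_s(s+u/2)$ and $\mathcal G_r$. This gives
$$
\E\big|(\gamma^\eps_s-\hat\gamma^\eps_s)\delta_{s'}\big|\le C\eps^{1/12}u^{-\theta}\E|\delta_{s'}|+C\eps,
$$
and likewise for $\eps'$. Finally, by independence and Corollary \ref{5C1},
$$
\big|\E[\hat\gamma_s^\eps-\hat\gamma_s^{\eps'}\mid\mathcal G_r]\big|=\Big|\int(f^\eps_u-f^{\eps'}_u)\,\varphi_1\otimes\varphi_2\Big|\le C\eps^{1/16}u^{-\theta}.
$$
Since $u^{-\theta}$ is integrable at $0$, the pairs with $u>\sqrt\eps$ contribute $O(\eps^{1/16})$.
\end{proof}

\begin{theorem}\label{7T1}
Let $\beta\neq0$ and let $a_\eps$ be given by \eqref{5E6}. As $\eps\to0$, the triple $(B,\xi,\tilde Z^\eps)$ converges in law, locally uniformly, to a triple $(B,\xi,\tilde Z)$ whose law does not depend on the mollifier. Almost surely $(w,Z)$ is a layer. The pair $(B,Z)$ is independent of $\xi$, and $Z$ is centred Gaussian conditionally on $B$. Moreover
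\begin{equation}\label{7E1}
\E\,\tilde Z(t,x,y)^2=Q(x,x)\Big(\frac{4(1+\beta^2)}{y^2}\Big)^\theta\int_{\frac{y^2}{2(1+\beta^2)t}}^\infty s^{2\theta-1}\e^{-s}\,\d s .
\end{equation}
Unless $\xi=0$, the field $\tilde Z$ is not Gaussian.
\end{theorem}

\begin{proof}
By Corollary \ref{6C1} the triples are tight, and every limit point gives a layer. Given $B$, the pair $(\xi,Z^\eps)$ is centred Gaussian. For $\phi_i\in C_c(0,\infty)$, the conditional covariance of the variables $\int Z^\eps(t_i,x_i,w(t_i)+y)\phi_i(y)\,\d y$ is $Q(x_1,x_2)\Gamma^\eps$. It converges by Proposition \ref{7P1}. By tightness, replacing $w$ with $w_\eps$ in these integrals does not affect the limit. The conditional covariance of $Z^\eps$ and $\xi$ tends to zero, because $\int k^\eps_s\,\d s\le a_\eps$ by the maximum principle. Thus the conditional characteristic functions converge in probability. This determines the limit law and proves the assertions on independence and on the conditional law.

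By Proposition \ref{6P1} second moments pass to the limit. By Corollary \ref{5C1},
$$
\E\,\tilde Z(t,x,y_1)\tilde Z(t,x,y_2)=Q(x,x)\int_0^tq_u(y_1,y_2)\,\d u .
$$
At $\by=(y,y)$ we have $r^2=y^2/(1+\beta^2)$ and $h=r^{2\theta}$. The substitution $s=r^2/2u$ gives \eqref{7E1}.

Fix $x$ with $Q(x,x)>0$, and denote the right-hand side of \eqref{7E1} by $\bar\cV(t,y)$. The conditional variance $\cV(t,\eta)=\E[Z(t,x,\eta)^2\mid B]$ is smooth inside $D_w$, by Fernique's theorem and interior estimates for the heat equation. Suppose that $\tilde Z$ is Gaussian. Comparing second and fourth moments shows that $\cV(t,w(t)+y)$ is deterministic. By continuity, almost surely $\cV(t,\eta)=\bar\cV(t,\eta-w(t))$ on $D_w$. Since $\partial_y\bar\cV<0$, the implicit function theorem makes $w$ smooth, which is false.
\end{proof}

We arrive at the main result. Recall that $\tilde U^\eps=u^\eps-(0,\beta\dot B_\eps)$.

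\begin{theorem}\label{7T2}
Let $\beta\ne0$, let $\xi$, $u_0$ and $T$ be arbitrary as in Section \ref{S2}, and let $a_\eps=c_1^{-1/2}\eps^{(1-\theta)/2}$, with $\theta$ given by \eqref{1E2}. Then the solutions $\tilde U^\eps$ of \eqref{2E1} converge in law in $C([0,T];\cH)$, jointly with $(B,\xi,\tilde Z^\eps)$, to $\tilde U$, where
$$
U=\Phi(-\beta B,Z)
$$
and $Z$ is the field of Theorem \ref{7T1}. The law of $(B,U)$ does not depend on the mollifier, and $(B,U)$ is independent of $\xi$. Almost surely $U$ solves the Navier--Stokes equations inside $D_w$, $\tilde U(0)=u_0$, and $U-(Z,0)$ is the sum of a bounded field and a field in $\cE_w$.
\end{theorem}

\begin{proof}
By Corollary \ref{6C1} and Theorem \ref{7T1}, every sequence $\eps\to0$ has a subsequence along which $(B,\xi,\tilde Z^\eps,(N^\eps_l)_{l\ge0})$ converges in law. By Skorokhod's theorem we may realise this convergence almost surely. Then the smooth layers $(w_\eps,Z^\eps)$ converge to $(w,Z)$ in the sense of Definition \ref{4D1}, and $w$ satisfies \eqref{3E1}. Theorem \ref{4T1} gives $\tilde U^\eps\to\tilde U$ in $C([0,T];\cH)$, together with the pathwise properties of $U$. The law of the limit does not depend on the subsequence, and the remaining claims follow from Theorem \ref{7T1}.
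\end{proof}

\section{Necessity of renormalisation}\label{S8}

We keep the notation $a_\eps$, $k^\eps_s$ and $Z^\eps$ for the objects normalised by \eqref{5E6}.

\begin{theorem}\label{8T1}
Let $\beta\ne0$, and let $U^\eps$ solve \eqref{2E1} with some $\sigma_\eps>0$ in place of $a_\eps$.

$(i)$ If $\sigma_\eps/a_\eps\to0$, then $\tilde U^\eps$ converges in law to the limit obtained for $\xi=0$.

$(ii)$ Let $\sigma_\eps/a_\eps\to\infty$, $u_0=0$ and $\xi(t,x)=W_1(t)$. Then for every non-zero finite positive measure $\mathfrak m$ with compact support in $(0,T]\times\cO$,
$$
\Big|\int\tilde U_1^\eps\,\d\mathfrak m\Big|\longrightarrow\infty\qquad\text{in probability}.
$$
This remains true if an arbitrary smooth function of time, depending on $\eps$ and on $B$, is added to the tangential boundary value.
\end{theorem}

\begin{proof}
For $(i)$ repeat the proof of Theorem \ref{7T2} with the layers $(w_\eps,\sigma_\eps a_\eps^{-1}Z^\eps)$, which converge to $(w,0)$.

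In $(ii)$ the solution is a shear flow, as in Example \ref{2Ex1}. Conditionally on $B$, the integral is Gaussian with variance $(\sigma_\eps/a_\eps)^2\cV^\eps$, where
$$
\cV^\eps=\int_0^T\Big(\int k^\eps_s(t,w_\eps(t)+y)\,\d\mathfrak m\Big)^2\d s .
$$
The added function changes only the conditional mean. So it is enough to prove
\begin{equation}\label{8E1}
\lim_{\delta\to0}\limsup_{\eps\to0}\P(\cV^\eps<\delta)=0 .
\end{equation}

Let $t_0>0$ be the earliest time in the support of $\mathfrak m$. Fix $n$, and put $u=t_0/(2n+1)$, $t_i=2iu$ and
$$
I_i=\int_{t_i-u}^{t_i}\langle k_s^\eps(t_i),\phi\rangle^2\,\d s,\qquad i=1,\dots,n,
$$
where $\phi$ is the indicator of $[\sqrt u,2\sqrt u]$. For $\eps<u$ these variables are independent. By Corollary \ref{5C1} and scaling, $\E I_i\to2c\,u^{1-\theta}$ with $c>0$ independent of $n$. By Lemma \ref{6L1}, $\E I_i^2\le Cu^{2-2\theta}$. The Paley--Zygmund inequality gives $p_0>0$, independent of $n$, such that for small $\eps$
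$$
\P\big(\max\nolimits_iI_i<c\,u^{1-\theta}\big)\le(1-p_0)^n .
$$

Choose $b>0$ such that $3b$ is smaller than $\sqrt u$ and than every height in the support of $\mathfrak m$. When $\sup_{[0,T]}|w_\eps-w|\le b$, the maximum principle gives $k^\eps_s(t)\ge P^{w+b}_{t_i,t}k^\eps_s(t_i)$ for $s\le t_i$ and $t\ge t_0$. The kernel of $P^{w+b}_{t_i,t}$ is continuous and strictly positive above the wall $w+b$. Hence $\cV^\eps\ge c'\max_iI_i$, where $c'>0$ is random but does not depend on $\eps$. So the left-hand side of \eqref{8E1} is at most $(1-p_0)^n$, and $n$ is arbitrary.
\end{proof}

A planar Brownian motion with non-degenerate covariance can be written as $(\sigma W_1+\lambda B,\beta B)$ with $\sigma>0$ and $\beta\ne0$. Taking $\sigma_\eps=\sigma$, and $\lambda\dot B_\eps$ as the added function, we obtain the following.

\begin{corollary}
Let the boundary velocity be the mollified derivative of a planar Brownian motion with any non-degenerate covariance, and let $u_0=0$. Then the horizontal velocity tends to infinity in absolute value, in probability, at every point of $(0,T]\times\cO$. No subsequence of it converges in law in the space of distributions.
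\end{corollary}

\end{document}
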